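\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\qf}{\mathrm{qf}}
\newcommand{\rest}{\restriction}

\title[Short chains and large homomorphic images]
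{Building Boolean algebras with short chains and large homomorphic images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shelah's theorem that for every infinite
$\mu<2^{\aleph_0}$ there is a ccc Boolean algebra of length $\mu$ all of
whose infinite homomorphic images have cardinality $2^{\aleph_0}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note continues \S3 of Shelah's paper \cite{Sh511}. There a problem of
Monk is solved in ZFC: a Boolean algebra can have only short chains although
none of its infinite homomorphic images is small. We prove this again by a
direct construction.

To see the difficulty, consider the obvious attempt. We could demand that for
every disjoint sequence $\langle a_k:k<\omega\rangle$ and every
$Y\subseteq\omega$, some element separates the $a_k$ with $k\in Y$ from the
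others. This excludes small infinite images. But when the $a_k$ form a maximal
antichain, the separating elements form a copy of $\Pw$, which has a chain of
cardinality continuum. Shelah's remedy is to prescribe the separating element
only on a small part of each $a_k$. He specifies these parts by auxiliary
generators indexed by a tree, many of which are identified in any small image.

We specify the small parts by one auxiliary parameter
$g\in\prod_{\ell<\omega}\{0,\dots,\ell\}$, shared by the whole construction.
Each demand concerns a single point of the Stone space at a time, and applies
only if one coordinate $g(\ell)$ has one given value. Any sequence of points
can be separated, since we may use the values which those points actually
have. On the other hand, if the demands are sparse enough, then a finite
Boolean calculation involves at most $\ell$ of them at each large level $\ell$.
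As $g(\ell)$ has $\ell+1$ possible values, we can avoid all of these.

In \S1 we define the algebra and use this remark to compare it with the free
product of a given algebra and a free one. In \S2 we deduce the main result
(Theorem \ref{main}), which includes:
\begin{enumerate}
\item[$(*)$] If $\aleph_0\le\mu\le 2^{\aleph_0}$, then some ccc Boolean
algebra of cardinality $2^{\aleph_0}$ has length $\mu$, and each of its
infinite homomorphic images can be mapped homomorphically onto $\Pw$.
\end{enumerate}
Theorem \ref{main} contains all the clauses of \cite[Theorem 3.6]{Sh511},
including the strong chain condition and indiscernibility, as well as the case
$\mu=\aleph_0$ stated in the introduction of that paper. Its proof uses only
Stone duality and the $\Delta$-system lemma. In \S3, which is not needed for
the main result, we obtain Shelah's two variants
\cite[Claims 3.10, 3.14]{Sh511} from the same construction.

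The proof in \cite{Sh511}, the only earlier one known to us, follows an
iteration step by step. It shows that each step is a regular extension with
projections (Claim 3.4 there). It preserves the chain condition at successors
(Claim 3.5) and, by the theorems of Solovay--Tennenbaum and Kunen--Tall, at
limits. It then proves indiscernibility by another induction, using Fodor's
lemma at limits and an independence argument at successors (Observation 3.8).
Here Lemma \ref{key} does the work of all these steps, and the
$\Delta$-system lemma is applied only in the free product.

Besides the idea of separating on small parts, we take from \cite{Sh511} the
initial algebra and the use of indiscernibility to bound the length. Avoiding
finitely many values at each level of a product of growing finite sets is an
old device for proving the ccc; see Bell \cite{Be}. For weak separation
properties which yield $\Pw$ as a homomorphic image, compare Koszmider and
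Shelah \cite{KS}.

\begin{notation}
1) $\Clop(Z)$ is the algebra of clopen subsets of $Z$. For $Z$ compact and
zero-dimensional, its homomorphic images are, up to isomorphism, the algebras
$\Clop(Z')$ with $Z'\subseteq Z$ closed. Each clopen subset of such a $Z'$ is
the trace of a clopen subset of $Z$.

\smallskip\noindent
2) The \emph{length} of a Boolean algebra is the supremum of the cardinalities
of its chains, that is, of its linearly ordered subsets.

\smallskip\noindent
3) The \emph{strong $\lambda$-cc} says that among any $\lambda$ non-zero
elements there are $\lambda$ no two of which are disjoint.

\smallskip\noindent
4) Two tuples have the same \emph{$\qf$-type} if the same Boolean terms vanish
on them. A family $\langle\bar c^\zeta:\zeta\in Y\rangle$ of $m$-tuples is a
\emph{$(\qf,n)$-indiscernible set} if the $\qf$-type of
$(\bar c^{\zeta_0},\dots,\bar c^{\zeta_{n-1}})$ is the same for all choices of
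distinct $\zeta_0,\dots,\zeta_{n-1}\in Y$, in any order.
\end{notation}

\section{Spaces with sparse rules}

We start with a product space and list all the separations we want
(\ref{tasks}). We spread each of them over sparse levels (\ref{sparse}), and
keep the points which obey the resulting rules (\ref{space}). The main step is
Lemma \ref{key}.

\begin{convention}\label{conv}
Fix a non-trivial Boolean algebra $\bA$ with Stone space $T$, and an infinite
cardinal $\theta=\theta^{\aleph_0}\ge|\bA|$. (The main case is
$\theta=2^{\aleph_0}$.) Let
\[
G=\prod_{\ell<\omega}\{0,\dots,\ell\},\qquad
X=T\times G\times{}^{\theta}2,\qquad \bP=\Clop(X).
\]
So $|\bP|=\theta$. Points of $X$ are written $(t,g,x)$. For $c\in\bP$, let
$\supp(c)$ be the least finite $F\subseteq\theta$ such that membership in $c$
depends only on $t$, $g$ and $x\rest F$. For $N<\omega$, let $\bP_N$ be the
subalgebra of those $c$ for which it depends only on $t$, $g\rest N$ and $x$.
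The $\bP_N$ increase, and their union is $\bP$.
\end{convention}

\begin{definition}\label{tasks}
1) A \emph{task} is a sequence $\langle(a_k,g_k,e_k):k<\omega\rangle$ where
the $a_k\in\bP$ are pairwise disjoint (possibly empty), $g_k\in G$ and
$e_k\in\{0,1\}$.

\smallskip\noindent
2) Fix a list $\langle(a_{\alpha,k},g_{\alpha,k},e_{\alpha,k}):k<\omega\rangle$,
for $\alpha<\theta$, in which every task occurs, such that
$\supp(a_{\alpha,k})\subseteq\alpha$ for all $\alpha,k$.
\end{definition}

\noindent
[Such a list exists. There are $\theta$ tasks, and the supports in each are
bounded in $\theta$ because $\cf(\theta)>\aleph_0$. List every task $\theta$
times, and wherever the condition on supports fails, replace all the $a_k$ by
$\varnothing$.]

\begin{claim}\label{sparse}
There are natural numbers $\ell_{\alpha,0}<\ell_{\alpha,1}<\cdots$ and finite
sets $D_N(\alpha)\subseteq\alpha+1$, for $\alpha<\theta$ and $N<\omega$, such
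that:
\begin{enumerate}[(a)]
\item $a_{\alpha,k}\in\bP_{\ell_{\alpha,k}}$.
\item $D_N(\alpha)$ contains $\alpha$ and is $N$-closed. Here a set
$D\subseteq\theta$ is called \emph{$N$-closed} when
\[
\beta\in D\ \text{ and }\ \ell_{\beta,k}<N\quad\Longrightarrow\quad
\supp(a_{\beta,k})\subseteq D .
\]
\item $|D_N(\alpha)|/N\to0$ as $N\to\infty$.
\end{enumerate}
\end{claim}

For finite $F\subseteq\theta$ write $D_N(F)=\bigcup_{\alpha\in F}D_N(\alpha)$.
By (b) and (c), this set includes $F$, is $N$-closed, and satisfies
$|D_N(F)|/N\to0$.

\begin{proof}
We use recursion on $\alpha$. The sets
$F_k=\bigcup_{j\le k}\supp(a_{\alpha,j})$ are finite subsets of $\alpha$. So we
can choose $\ell_{\alpha,k}$, increasing in $k$, so large that (a) holds and
\[
|D_N(F_k)|\le N/(k+1)\quad\text{for all }N>\ell_{\alpha,k}.
\]
Put $D_N(\alpha)=\{\alpha\}$ if $N\le\ell_{\alpha,0}$, and
$D_N(\alpha)=\{\alpha\}\cup D_N(F_k)$ if
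$\ell_{\alpha,k}<N\le\ell_{\alpha,k+1}$. Then (b) holds. In the second case
$|D_N(\alpha)|\le1+N/(k+1)$, and $k$ tends to infinity with $N$. This gives (c).
\end{proof}

\begin{definition}\label{space}
1) We call a pair $(\alpha,k)$ a \emph{rule}, and $\ell_{\alpha,k}$ its
\emph{level}. A point $p=(t,g,x)$ \emph{triggers} this rule if
\[
p\in a_{\alpha,k}\quad\text{and}\quad
g(\ell_{\alpha,k})=g_{\alpha,k}(\ell_{\alpha,k}).
\]
It \emph{obeys} the rule if it does not trigger it, or if
$x(\alpha)=e_{\alpha,k}$. Triggering $(\alpha,k)$ is a clopen condition on
$(t,g,x\rest\alpha)$, and for each $\alpha$ a point triggers at most one rule
$(\alpha,k)$.

\smallskip\noindent
2) Let $K\subseteq X$ be the closed set of points which obey every rule, and
let $\bB=\Clop(K)$.

\smallskip\noindent
3) For $N\le\omega$ define $r_N:X\to X$ by $r_N(t,g,x)=(t,g,x')$, where $x'$ is
given by recursion on $\alpha$:
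\[
x'(\alpha)=
\begin{cases}
e_{\alpha,k}&\text{if $(t,g,x'\rest\alpha)$ triggers $(\alpha,k)$ and }
\ell_{\alpha,k}<N,\\
x(\alpha)&\text{if there is no such $k$.}
\end{cases}
\]
\end{definition}

\begin{observation}\label{basic}
$1)$ Each $r_N(p)$ obeys all rules of level $<N$, and $r_N(p)=p$ for $p\in K$.

\noindent
$2)$ If $N<\omega$ then $r_N$ is continuous.

\noindent
$3)$ $\bA$ embeds in $\bB$, and $|\bB|\le\theta$.

\noindent
$4)$ For every task $\langle(a_k,g_k,e_k):k<\omega\rangle$ there is $b\in\bP$
such that, for every $k$, a point of $K\cap a_k$ with $G$-coordinate $g_k$
belongs to $b$ iff $e_k=1$.
\end{observation}

\begin{proof}
1) This is immediate from the recursion.

2) We show by induction on $\alpha$ that $x'(\alpha)$ is a continuous function
of $p$. Only finitely many rules $(\alpha,k)$ have level $<N$. For each of
them, the set of $p$ such that $r_N(p)$ triggers it is clopen by the induction
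hypothesis, and $x'(\alpha)$ is constant on this set. Outside these sets
$x'(\alpha)=x(\alpha)$.

3) The map $r_\omega$ takes its values in $K$ and does not change $t$. So $K$
projects onto $T$. Also, $\bB$ is a homomorphic image of $\bP$.

4) Let the task have index $\alpha$, and let $b=\{(t,g,x):x(\alpha)=1\}$. The
points in question trigger and obey $(\alpha,k)$.
\end{proof}

\begin{lemma}\label{key}
Assume that $N<\omega$, that $D\subseteq\theta$ is $N$-closed, and that
$|D|\le N$. If $c\in\bP_N$ and $\supp(c)\subseteq D$, then
\[
c\cap K\ne\varnothing\quad\Longleftrightarrow\quad r_N^{-1}[c]\ne\varnothing .
\]
\end{lemma}

\begin{proof}
From left to right, use that $r_N$ fixes the points of $K$. For the converse,
let $p=(t,g,x)\in c$ be in the range of $r_N$, so that $p$ obeys all rules of
level $<N$.

Each $\alpha$ has at most one rule of any given level. So for each $\ell\ge N$
there are at most $|D|\le\ell$ rules $(\alpha,k)$ of level $\ell$ with
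$\alpha\in D$. Choose $g'(\ell)\in\{0,\dots,\ell\}$ different from
$g_{\alpha,k}(\ell)$ for all of them, and let $g'\rest N=g\rest N$. Put
\[
q=r_\omega(t,g',x)=(t,g',x')\in K .
\]
We prove $x'(\alpha)=x(\alpha)$ by induction on $\alpha\in D$. If $q$ triggers
no rule $(\alpha,k)$, this is the definition of $x'(\alpha)$. Suppose $q$
triggers $(\alpha,k)$. By the choice of $g'$ we have $\ell_{\alpha,k}<N$. Hence
$a_{\alpha,k}\in\bP_N$ and $\supp(a_{\alpha,k})\subseteq D\cap\alpha$. The
points $p$ and $q$ agree on $t$, on the first $N$ coordinates in $G$, and (by
the induction hypothesis) on $D\cap\alpha$. So $p$ triggers $(\alpha,k)$ too.
Both points obey this rule, and therefore $x(\alpha)=e_{\alpha,k}=x'(\alpha)$.

Thus $p$ and $q$ agree on every coordinate on which $c$ depends, and
$q\in c\cap K$.
\end{proof}

\begin{conclusion}\label{transfer}
Let $\lambda$ be a cardinal of uncountable cofinality, $m,n<\omega$, and
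$\bar c^\zeta\in{}^m\bB$ for $\zeta<\lambda$. Then there are
$Y\in[\lambda]^\lambda$ and $\bar d^\zeta\in{}^m\bP$ for $\zeta\in Y$ such
that, for all $\zeta_0,\dots,\zeta_{n-1}\in Y$, the $\qf$-type of
$(\bar c^{\zeta_0},\dots,\bar c^{\zeta_{n-1}})$ in $\bB$ equals that of
$(\bar d^{\zeta_0},\dots,\bar d^{\zeta_{n-1}})$ in $\bP$.
\end{conclusion}

\begin{proof}
Write $c^\zeta_i=b^\zeta_i\cap K$ with $b^\zeta_i\in\bP$, and let
$F_\zeta=\bigcup_{i<m}\supp(b^\zeta_i)$. For each $\zeta$, all large $N$ satisfy
\[
\bar b^\zeta\in{}^m\bP_N\quad\text{and}\quad n\cdot|D_N(F_\zeta)|\le N .
\]
So a single $N$ works for all $\zeta$ in some $Y\in[\lambda]^\lambda$. Put
$d^\zeta_i=r_N^{-1}[b^\zeta_i]$, which lies in $\bP$ by \ref{basic}(2).

Given $\zeta_0,\dots,\zeta_{n-1}\in Y$ and a Boolean term $\sigma$, apply
Lemma \ref{key} to
\[
c=\sigma(\bar b^{\zeta_0},\dots,\bar b^{\zeta_{n-1}}),\qquad
D=\bigcup_{j<n}D_N(F_{\zeta_j}).
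\]
Both $c\mapsto c\cap K$ and $c\mapsto r_N^{-1}[c]$ are homomorphisms. So the
lemma says that $\sigma$ vanishes on the first tuple iff it vanishes on the
second.
\end{proof}

\section{Application to length and homomorphic images}

Conclusion \ref{transfer} reduces the chain condition and indiscernibility to
the familiar $\Delta$-system arguments in $\bP$, while \ref{basic}(4) makes the
images large. We record this in \ref{props}, and then choose $\bA$.

\begin{claim}\label{props}
$1)$ If $\lambda>\aleph_0$ is regular and $T$ has a dense subset of cardinality
$<\lambda$, then $\bB$ satisfies the strong $\lambda$-cc.

\noindent
$2)$ Let $\mu\ge|\bA|+\aleph_0$ and $m,n<\omega$. Every family
$\langle\bar c^\zeta:\zeta<\mu^+\rangle$ of $m$-tuples from $\bB$ has a
subfamily of size $\mu^+$ which is a $(\qf,n)$-indiscernible set. In
particular, $\bB$ has no chain of cardinality $\mu^+$.

\noindent
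$3)$ Every infinite homomorphic image of $\bB$ maps homomorphically onto $\Pw$.
\end{claim}

\begin{proof}
1) By \ref{transfer} with $m=1$ and $n=2$, it suffices to treat non-empty
$d_\zeta\in\bP$, for $\zeta<\lambda$. Each $d_\zeta$ includes a set
$u_\zeta\times\{x:s_\zeta\subseteq x\}$, where $u_\zeta\subseteq T\times G$ is
non-empty and open, and $s_\zeta$ is a finite partial function from $\theta$ to
$2$. As $T\times G$ has a dense subset of cardinality $<\lambda$, some point
lies in $\lambda$ of the $u_\zeta$. By the $\Delta$-system lemma, $\lambda$ of
the corresponding $s_\zeta$ are pairwise compatible.

\smallskip
2) By \ref{transfer}, it suffices to treat tuples $\bar d^\zeta$ from $\bP$.
This algebra is generated by $\Clop(T\times G)$, of cardinality $\le\mu$,
together with the sets $y_\alpha=\{(t,g,x):x(\alpha)=1\}$. Passing to $\mu^+$
many indices, we may assume that
\[
\bar d^\zeta=\bar\sigma\big(\bar u,y_{\alpha(\zeta,0)},\dots,
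y_{\alpha(\zeta,k-1)}\big),
\]
where $k$, the terms $\bar\sigma$ and the tuple $\bar u$ from $\Clop(T\times G)$
do not depend on $\zeta$, and the $\alpha(\zeta,i)$, $i<k$, are distinct. By the
$\Delta$-system lemma we may also assume that, for some $w\subseteq k$ and all
$\zeta\ne\xi$,
\[
\alpha(\zeta,i)=\alpha(\xi,i')\quad\Longleftrightarrow\quad i=i'\in w .
\]
Let $\zeta_0,\dots,\zeta_{n-1}$ be distinct, and likewise
$\xi_0,\dots,\xi_{n-1}$. Then $\alpha(\zeta_j,i)\mapsto\alpha(\xi_j,i)$ is a
well-defined finite injection, so it extends to a permutation of $\theta$. The
induced automorphism of $\bP$ fixes $\bar u$ and sends each $\bar d^{\zeta_j}$
to $\bar d^{\xi_j}$. This proves indiscernibility.

Two distinct members of a $(\qf,2)$-indiscernible set of elements are
incomparable, since $c<c'$ would imply $c'<c$. So there is no chain of
cardinality $\mu^+$.

\smallskip
3) The image is $\Clop(Z)$ for some infinite closed $Z\subseteq K$. As $Z$ is
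infinite, there are pairwise disjoint $a_k\in\bP$, $k<\omega$, each of which
meets $Z$. Pick $p_k\in a_k\cap Z$, and let $g_k$ be its $G$-coordinate. For any
$\langle e_k:k<\omega\rangle\in{}^\omega2$, apply \ref{basic}(4) to the task
$\langle(a_k,g_k,e_k):k<\omega\rangle$. We get $b\in\bP$ such that $p_k\in b$
iff $e_k=1$. So the homomorphism $c\mapsto\{k:p_k\in c\}$ maps $\Clop(Z)$ onto
$\Pw$.
\end{proof}

\begin{theorem}\label{main}
For every $\mu$ with $\aleph_0\le\mu\le2^{\aleph_0}$, some Boolean algebra
$\bB$ has the following properties.
\begin{enumerate}
\item[$(A)$] $|\bB|=2^{\aleph_0}$, and $\bB$ satisfies the strong $\lambda$-cc
for every regular $\lambda>\aleph_0$. In particular it is ccc.
\item[$(B)$] $\bB$ has a chain of cardinality $\mu$ and none of cardinality
$\mu^+$.
\item[$(B)^+$] Whenever $m,n<\omega$ and $\bar c^\zeta\in{}^m\bB$ for
$\zeta<\mu^+$, there is $Y\in[\mu^+]^{\mu^+}$ such that
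$\langle\bar c^\zeta:\zeta\in Y\rangle$ is a $(\qf,n)$-indiscernible set.
\item[$(C)$] Every infinite homomorphic image of $\bB$ maps homomorphically
onto $\Pw$, and has cardinality $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a set $L$ of $\mu$ reals. Let $\bA$ be the algebra of subsets of
$\mathbb Q$ generated by the sets $\mathbb Q\cap(-\infty,s)$ for $s\in L$. Then
$|\bA|=\mu$ and the generators form a chain of cardinality $\mu$. The Stone
space $T$ is separable, because the ultrafilters determined by the rationals
are dense in it.

Let $\bB$ be as in \S1, with $\theta=2^{\aleph_0}$. By \ref{basic}(3), $\bB$ has
a chain of cardinality $\mu$, and $|\bB|\le2^{\aleph_0}$. So \ref{props}(3)
gives $(C)$, and in particular $|\bB|=2^{\aleph_0}$. The rest of $(A)$ is
\ref{props}(1). Clause $(B)^+$ and the rest of $(B)$ are \ref{props}(2).
\end{proof}

\section{Limit lengths and larger cardinals}

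Other choices of $\bA$ and $\theta$ give the two variants in \cite[\S3]{Sh511}.
First we arrange that the length is not attained (\ref{limit}). Then we replace
$\aleph_0$ by a strong limit cardinal of countable cofinality (\ref{large}).

\begin{claim}\label{limit}
If $\mu\le2^{\aleph_0}$ is a limit cardinal and $\cf(\mu)>\aleph_0$, then some
$\bB$ satisfying \emph{\ref{main}}$(A),(C)$ has length $\mu$ but no chain of
cardinality $\mu$.
\end{claim}

\begin{proof}
Let $\mu=\sup_{i<\cf(\mu)}\mu_i$ with $\aleph_0\le\mu_i<\mu$. Let $T_i$ be the
space used for $\mu_i$ in the proof of \ref{main}. Apply \S1 with
$T=\prod_iT_i$ and $\theta=2^{\aleph_0}$. A product of at most $2^{\aleph_0}$
separable spaces is separable (the Hewitt--Marczewski--Pondiczery theorem
\cite[2.3.15]{En}). So $(A)$ and $(C)$ follow as before, and $\bB$ has chains of
each cardinality $\mu_i$.

If $\bB$ had a chain of cardinality $\mu$, then by \ref{transfer} so would
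$\bP$. Regard $X$ as the product of the $T_i$, of $G$, and of $\theta$ copies of
$2$. A product of countably many of these factors has fewer than $\mu$ clopen
sets. So it suffices to show that the members of a chain in $\bP$ together
depend on only countably many factors.

Suppose not. Then there are $\aleph_1$ members of the chain whose least finite
sets of relevant factors form a $\Delta$-system, with root $R$, in which no set
equals $R$. Let $\pi$ be the projection to the product of the factors in $R$.
For each such member $c$, the open set $u_c=\pi[c]\cap\pi[X\setminus c]$ is
non-empty. Let $c\subsetneq d$ be two such members. Outside $R$ they depend on
disjoint sets of factors, so any point of $\pi[c]\cap\pi[X\setminus d]$ would
lift to a point of $c\setminus d=\varnothing$. Hence $u_c\cap u_d=\varnothing$.
This gives $\aleph_1$ disjoint non-empty open sets in a separable space, a
contradiction.
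\end{proof}

For the second variant only, we quote a standard result; see Koppelberg
\cite[Theorem 12.2]{Ko}.

\begin{fact}\label{csp}
Let $\bC$ be an infinite Boolean algebra with the \emph{countable separation
property}: if $S_0,S_1\subseteq\bC$ are countable and each member of $S_0$ is
disjoint from each member of $S_1$, then some element is above all members of
$S_1$ and disjoint from all members of $S_0$. Then $|\bC|^{\aleph_0}=|\bC|$.
\end{fact}

\begin{claim}\label{power}
For any $\bA$ and $\theta$ as in \emph{\ref{conv}}, the cardinality $\chi$ of an
infinite homomorphic image of $\bB$ satisfies $\chi^{\aleph_0}=\chi$.
\end{claim}

\begin{proof}
Let the image be $\Clop(Z)$ with $Z\subseteq K$ closed. By \ref{props}(3) we may
assume $\chi>2^{\aleph_0}$. For $g\in G$, let $Z_g$ be the set of points of $Z$
with $G$-coordinate $g$, and let $\chi_g=|\Clop(Z_g)|$.
\begin{enumerate}
\item[$(*)_1$] If $\chi_g$ is infinite then $\chi_g^{\aleph_0}=\chi_g$.
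\end{enumerate}
[We check the hypothesis of \ref{csp} for $\Clop(Z_g)$. Given non-empty
$S_0,S_1$, list their union as $\{u_k\cap Z_g:k<\omega\}$ with $u_k\in\bP$ and
$u_k\cap Z_g\in S_{e_k}$. Apply \ref{basic}(4) to the task with entries
$(u_k\setminus\bigcup_{j<k}u_j,\,g,\,e_k)$. The trace of $b$ on $Z_g$ is as
required.]
\begin{enumerate}
\item[$(*)_2$] $\chi=\sup_{g\in G}\chi_g$.
\end{enumerate}
[Clearly $\chi_g\le\chi$. Extend each clopen subset of each $Z_g$ to a clopen
subset of $Z$. These sets, with the preimages of the clopen subsets of $G$,
separate the points of $Z$ and so generate $\Clop(Z)$. Hence
$\chi\le2^{\aleph_0}\cdot\sup_g\chi_g$.]

\smallskip
If the supremum is attained, or if $\cf(\chi)>\aleph_0$, then $(*)_1$ and
$(*)_2$ give $\chi^{\aleph_0}=\chi$. Otherwise choose $g_k$ such that the
$\chi_{g_k}$ increase strictly to $\chi$. Passing to a subsequence, we can find
pairwise disjoint clopen neighbourhoods of the $g_k$ in $G$. Let $v_k\in\bP$ be
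their preimages. Given any $c_k\in\bP$ for $k<\omega$, apply \ref{basic}(4) to a
task whose entries are all the triples $(v_k\cap c_k,g_k,1)$ and
$(v_k\setminus c_k,g_k,0)$. We get $b$ with $b\cap Z_{g_k}=c_k\cap Z_{g_k}$ for
every $k$. Therefore $\chi\ge\prod_k\chi_{g_k}=\chi^{\aleph_0}$.
\end{proof}

\begin{conclusion}\label{large}
Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_0$, and let
$\kappa\le\mu<2^\kappa$. Then there is a Boolean algebra $\bB$ of cardinality
$2^\kappa$ which satisfies \emph{\ref{main}}$(B),(B)^+$ and the strong
$\lambda$-cc for all regular $\lambda>\kappa$, and which has no homomorphic
image of cardinality in $[\kappa,2^\kappa)$.
\end{conclusion}

\begin{proof}
Let $\theta=2^\kappa=\kappa^{\aleph_0}$, and let $Q$ be the set of eventually
zero sequences in ${}^\omega\kappa$. The sets
$\{q\in Q:q\le_{\mathrm{lex}}\eta\}$, for $\eta\in{}^\omega\kappa$, are distinct
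and form a chain. Let $\bA$ be the algebra of subsets of $Q$ generated by $\mu$
of them. Its Stone space has a dense subset of cardinality at most
$|Q|=\kappa$. So \ref{basic}(3) and \ref{props} give the chain condition, $(B)$
and $(B)^+$. By \ref{power}, an image of cardinality at least $\kappa$ has
cardinality at least $\kappa^{\aleph_0}=2^\kappa$. This applies also to $\bB$
itself, so $|\bB|=2^\kappa$.
\end{proof}

\begin{thebibliography}{Sh:511}

\bibitem[Be80]{Be}
M. G. Bell, \emph{Compact ccc non-separable spaces of small weight},
Topology Proc. \textbf{5} (1980), 11--25.

\bibitem[En89]{En}
R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem[Ko89]{Ko}
S. Koppelberg, \emph{Handbook of Boolean Algebras}, Vol.~1
(J. D. Monk and R. Bonnet, eds.), North-Holland, Amsterdam, 1989.

\bibitem[KS13]{KS}
P. Koszmider and S. Shelah, \emph{Independent families in Boolean algebras with
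some separation properties}, Algebra Universalis \textbf{69} (2013);
arXiv:1209.0177.

\bibitem[Sh:511]{Sh511}
S. Shelah, \emph{Building complicated index models and Boolean algebras},
arXiv:2401.15644, version of June 9, 2026. (Theorem 3.6 and Claims 3.10, 3.14
have the internal labels 5.4, 5.17, 5.8.)

\end{thebibliography}

\end{document}
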